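# Lusternik–Schnirelmann bounds for Reeb chords up to the period gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh's theorem gives one Reeb chord between a closed Legendrian and its image under an isotopy whose oscillation is at most the period gap. Below the same sharp threshold, and with no nondegeneracy assumption, we find at least cup-length plus one chords, with lengths in an explicit window. This count is optimal for all aspherical Legendrians, all curves and surfaces, and all orientable three-manifolds. In Liouville fillable manifolds we also remove closed Reeb orbits from the threshold.

## 1. Introduction

Let $(M^{2n+1},\lambda)$, $n\ge1$, be a contact manifold with Reeb field $R$ and Reeb flow $\Phi^\tau$. Let $\Lambda$ be a closed connected Legendrian. Let $i_t:\Lambda\to M$, $t\in[0,1]$, be a Legendrian isotopy starting at the inclusion. Put $\Lambda_t=i_t(\Lambda)$, $h_t=\lambda(\partial_ti_t)$, and
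$$a_t=\int_0^t\min_\Lambda h_r\,dr,\qquad b_t=\int_0^t\max_\Lambda h_r\,dr,\qquad E_t=b_t-a_t .$$
We write $a,b,E$ for the values at $t=1$. If a contact Hamiltonian $H$ induces the isotopy, then $E\le\|H\|:=\int_0^1\operatorname{osc}H_t\,dt$.

A *mixed chord* is a pair $c=(\tau,q)\in\mathbb R\times\Lambda$ with $\Phi^\tau(q)\in\Lambda_1$. As in [Oh], its *length* $\tau=\tau(c)$ may be zero or negative. It is *nondegenerate* if $(\tau,q)\mapsto\Phi^\tau(q)$ is transverse to $\Lambda_1$ at $c$. We count the set
$$\mathcal C=\{\text{mixed chords with }a\le\tau\le b\}.$$

### Known results

Let $T_0$ be the infimum of the lengths of closed Reeb orbits and of Reeb chords of $\Lambda$. The main theorem of Oh [Oh] states that, for tame $(M,\lambda)$:

- there is a mixed chord if $\|H\|\le T_0$;
- there are at least $\dim H_*(\Lambda;\mathbb F_2)$ if $\|H\|<T_0$ and all are nondegenerate.

The strongest general result I know is due to Dimitroglou Rizell and Sullivan [DS2]. They prove the Betti bound for generic data, over any field when $\Lambda$ is spin. Among closed orbits, only contractible ones of degree at most one enter their threshold. Given an augmentation, they also continue past the first chord of $\Lambda$, losing two mixed chords for each chord passed. They suggest that a filling should remove the hypothesis on closed orbits, but do not prove this.

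For contactizations and jet spaces, see [DS1, Li, Fr]. In that setting [DS1] also bounds the lengths of the chords, and shows that the threshold is sharp. Cant [Ca] obtains one chord with no hypothesis on closed orbits when there is a suitably aspherical filling, but only for strict contactomorphisms.

Without nondegeneracy, the general results give one chord. Cup-length bounds are known for Lagrangians [F3, H1, Liu], for the zero section of a jet space [Che], and for strict isotopies of jet spaces [AI].

### New results

We work in either of two settings, and assume $T\in(0,\infty]$.

**(A)** $M$ is closed, or tame in the sense of [Oh]. Here $T$ is the infimum of the lengths of contractible closed Reeb orbits and of Reeb chords of $\Lambda$ that are trivial in $\pi_1(M,\Lambda)$.

**(B)** $(M,\ker\lambda)$ is the cooriented contact boundary of a Liouville domain $W$. Here $T$ is the infimum of the lengths of Reeb chords of $\Lambda$ that are trivial in $\pi_1(W,\Lambda)$. Closed orbits play no role, and $\Lambda$ need not be fillable.

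In both cases $T\ge T_0$.

Fix a field $\Bbbk$, of characteristic $2$ unless $\Lambda$ is spin. Consider local systems $\mathcal L_0,\dots,\mathcal L_k$ of $\Bbbk$-vector spaces on $\Lambda$, of any rank, and classes $\alpha_j\in H^{*}(\Lambda;\operatorname{Hom}(\mathcal L_{j-1},\mathcal L_j))$ of positive degree. Successive cap products give a map
$$\mu:H_*(\Lambda;\mathcal L_0)\to H_*(\Lambda;\mathcal L_k),\tag{1}$$
which is the identity if $k=0$. Let $\operatorname{cl}(\Lambda)$ be the largest $k$ for which $\mu$ can be nonzero. It is at least the ordinary cup-length over $\Bbbk$.

**Theorem.** In setting (A) or (B):

1. If $E<T$, then $\#\mathcal C\ge\operatorname{cl}(\Lambda)+1$. More precisely, either $\mathcal C$ is infinite or its elements have at least $\operatorname{cl}(\Lambda)+1$ different lengths.
2. If $E\le T$, then $\mathcal C\neq\emptyset$. If moreover all elements of $\mathcal C$ are nondegenerate, then
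$$\#\mathcal C\ge\dim H_*(\Lambda;\mathcal L)/\operatorname{rank}\mathcal L$$
for every nonzero local system $\mathcal L$ of finite rank.

Let $\operatorname{Crit}(\Lambda)$ be the least number of critical points of a smooth function on $\Lambda$.

**Corollary.** Suppose that $\Lambda$ is aspherical, or has dimension at most two, or is an orientable three-manifold. Then the minimum of $\#\mathcal C$ over all isotopies with $E<T$ is exactly $\operatorname{Crit}(\Lambda)$. For aspherical $\Lambda$ this is $n+1$.

Part 2, applied to each component of a Legendrian, contains Oh's theorem. To my knowledge, part 1, the Corollary, the threshold in (B), and the bound with local coefficients are new in this generality.

Local coefficients can improve the count by any amount. For the connected sum of $g$ Poincaré spheres, the Betti bound is $2$ over every field. Using the standard representation on $\mathbb C^2$ for each summand, part 2 and Mayer–Vietoris give $2(g-1)$.

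We do not recover the results of [DS2] beyond the first chord, nor their allowance for short orbits of high degree in nonfillable manifolds.

### Method

As Cant observes [Ca], the intermediate Legendrians $\Lambda_t$ may have arbitrarily short chords, at which curves can bubble. This blocks the usual proofs of cup-length estimates.

We use the Floer theory of a pre-Lagrangian, as in [EHS], against the trace of the isotopy (compare [Cha]). A flux estimate confines all strips of action less than $T-E_t$ (§3). So Floer theory exists, but only modulo terms of large action, and as $E$ approaches $T$ it sees little of the window $[a,b]$. We show that this truncated theory lifts to a genuine one on the whole window (§§4–6). Shrinking action windows and the use of gaps in the spectrum are ideas from [DS1, DS2].

We use the following standard facts.

- The mean value inequality, the monotonicity lemma and Gromov compactness, for tame almost complex structures and Lagrangian boundary conditions [MS, Si].
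- Floer theory of transverse exact Lagrangians, including moving boundary conditions [F1, Se]. For generic data the moduli spaces are manifolds, coherently oriented in the spin case. Solutions staying in a compact set are compact up to breaking, and broken solutions can be glued.
- Floer's theorem [F2]. For a small Morse–Smale function $f$ and suitable almost complex structures, the strips between the zero section and the graph of $df$ in $T^*\Lambda$ are regular. Restriction to the boundary identifies them with gradient lines of $f$.

## 2. Geometric setup

Until the end of §7 we assume $E<T$. Fix $E<T'<T''<T$, and put
$$\eta_t=T'-E_t>0,\qquad I_t=(b_t-T',\,a_t+T')\supset[a_t,b_t].$$
Choose $\ell$ with $I_t\subset[-\ell,\ell]$ for all $t\in[0,1]$. After reparametrizing time, extend $i_t$ smoothly to $t\in\mathbb R$, constant for $t\le0$ and for $t\ge2$.

Let $J$ be a cylindrical almost complex structure on $\mathbb R_s\times M$. Thus $J$ is translation invariant, $J\partial_s=R$, and $J$ restricts to a $d\lambda$-compatible structure on $\ker\lambda$. We use the metric $ds^2+\lambda^2+d\lambda(\cdot,J\cdot)$. Let $\pi$ be the projection to $\ker\lambda$ along $R$. A $J$-holomorphic map $u=(s,w)$ of the variable $x+iy$ satisfies
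$$\lambda(w_x)=-s_y,\qquad\lambda(w_y)=s_x,\qquad w^*d\lambda=\Delta s\,dx\wedge dy=|\pi w_x|^2dx\wedge dy.\tag{2}$$

Let $K\subset M$ be a compact neighbourhood of $\bigcup_t\Lambda_t\cup\Phi^{[-\ell,\ell]}(\Lambda)$. We need only two consequences of tameness.

- The Reeb flow is complete. This holds because Oh's exhaustion function has locally constant Reeb derivative outside a compact set.
- For suitable $J$ there is a compact $K'\subset M$ containing the projection of every $J$-holomorphic disc whose boundary projects into $K$. This is the maximum principle of [Oh], since such projections are contact instantons.

If $M$ is closed, take $K'=M$.

Call a smooth curve $\gamma:[0,F]\to K'$ *admissible* if $0<F\le T'$, $\lambda(\dot\gamma)=1$, and:

- in (A), $\gamma$ is a contractible loop or an arc that is trivial in $\pi_1(M,\Lambda)$;
- in (B), $\gamma$ is an arc that is trivial in $\pi_1(W,\Lambda)$.

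**Lemma 1.** There is $\delta>0$ such that $G(\gamma):=\int_0^F|\dot\gamma-R|^2\ge\delta$ for every admissible $\gamma$.

*Proof.* Suppose $G(\gamma_\nu)\to0$ and $F_\nu\to F$. By Cauchy–Schwarz,
$$\operatorname{length}(\gamma_\nu)^2\le F_\nu\,(F_\nu+G(\gamma_\nu)).$$
Suppose $F=0$. Then $\gamma_\nu$, closed up if necessary by a short path in $\Lambda$, bounds a disc of area $O(\operatorname{length}^2)$. By Stokes, $F_\nu\le\text{const}\cdot F_\nu(F_\nu+G(\gamma_\nu))$, which is absurd.

So $0<F\le T'$. The curves are uniformly $\frac12$-Hölder, and a subsequence converges uniformly to a solution of $\dot\gamma=R$. This is a closed orbit or chord of length $F<T$, homotopically trivial in the required sense. That contradicts the definition of $T$. ∎

Put $D=T'/\delta$. Choose a compactly supported function $H$ on $\mathbb R\times M$ that vanishes for $s\le0$ and satisfies $H(s,i_s(q))=h_s(q)$. Set
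$$\beta=e^{\kappa s}(\lambda-H\,ds),\qquad\omega=d\beta=e^{\kappa s}(\kappa\,ds\wedge\lambda+d\lambda-dH\wedge ds).$$
If $v'$ is the component of $v$ in $\langle\partial_s,R\rangle$, then $|dH\wedge ds(v,Jv)|\le\text{const}\cdot|v'||v|$. So we can fix $\kappa$ large enough that
$$\omega(v,Jv)\ge\tfrac12e^{\kappa s}|v|^2.\tag{3}$$

In case (A), let $X=\mathbb R\times M$. In case (B), let $X$ be the completion of $W$. The Liouville flow embeds $\mathbb R\times M$ in $X$ so that the Liouville form is $e^{\kappa s}\lambda$. Hence $\beta$ extends over $X$. In this case we put $s=-\infty$ off $\mathbb R\times M$, and change $J$ on $\{s<-D-2\}$ so that it extends to an $\omega$-tame structure on $X$.

Define
$$C=\{(s,i_s(q))\},\qquad\iota_t:\mathbb R\times\Lambda\to X,\quad\iota_t(\tau,q)=(t,\Phi^\tau q).$$
Both are exact Lagrangian:
$$\beta|_C=0,\qquad\iota_t^*\beta=e^{\kappa t}d\tau.\tag{4}$$

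Let $\tilde X$ be the cover of $X$ corresponding to the image of $\pi_1(\Lambda)$. Lift $\{0\}\times\Lambda$ to it, and replace $C$ and the $\iota_t$ by the resulting lifts. The letters $s,w$ still refer to projections to $X$.

A *chord at time $t$* now means a pair $(\tau,q)$ with $\iota_t(\tau,q)\in C$. It is a mixed chord from $\Lambda$ to $\Lambda_t$, and it is nondegenerate exactly when the intersection is transverse. Every path in $\tilde X$ with ends on the lifted $\Lambda$ is trivial in $\pi_1(X,\Lambda)$. The definition of $T$ therefore gives two facts:

- $\iota_t$ embeds $I\times\Lambda$ for every compact interval $I$ of length less than $T$;
- the chords at time $0$ with $|\tau|<T$ form the clean intersection $\{0\}\times\Lambda$.

## 3. Confinement of strips

A *strip at level* $t\in[0,1]$ is a $J$-holomorphic map $u:\mathbb R\times[0,1]\to\tilde X$, with relatively compact image and finite area, such that
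$$u(x,0)=\iota_t(\tau(x),q(x)),\qquad u(x,1)\in C\cap\{s\ge-D-1\}.$$
Here $(\tau,q)$ is smooth and the range of $\tau$ has length at most $T''$. By the mean value inequality, $|du|\to0$ uniformly as $|x|\to\infty$. In particular $s\to t$ at both ends.

**Proposition 2.**

1. On every strip $\tau$ is nondecreasing, and $\int u^*\omega=e^{\kappa t}(\tau_+-\tau_-)$, where $\tau_\pm=\tau(\pm\infty)$.
2. There is a compact $Y\subset\tilde X$, independent of $t$, such that every strip with $|\tau|\le\ell$ and $\tau_+-\tau_-\le\eta_t$ lies in $Y$ and satisfies $s(x,1)\ge-D$.

*Proof.* **Step 1: maximum principle.** Put $g(x)=s(x,1)$. Along $y=1$, the boundary condition and (2) give
$$-s_y=\lambda(w_x)=H(u)\,g'.\tag{5}$$
Let $\sigma>-D-2$. Suppose a component of $\{s>\sigma\}$ is bounded and misses $\{y=0\}$. The subharmonic function $s$ attains its maximum on it. At a maximum on $\{y=1\}$ we have $g'=0$, so $s_y=0$ by (5). The strong maximum principle and Hopf's lemma then make $s$ constant on the component. This is impossible, since $s=\sigma$ on its frontier.

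Taking $\sigma>t$ shows that $s\le t$. Hence $\tau'=-s_y\ge0$ along $y=0$, and part 1 follows from Stokes and (4). For $-D-2<\sigma<t$ we conclude that $\{s>\sigma\}$ is connected, because it contains $\{y=0\}$ and both ends.

**Step 2: sublevel sets.** Assume now the hypotheses of part 2. Call $\sigma\in(-D-2,t)$ *regular* if it is a regular value of both $s$ and $g$. Then $\{s=\sigma\}$ is a finite union of circles and of arcs with ends on $\{y=1\}$. Each of them cuts off a compact disc. By Step 1, $s\le\sigma$ on this disc, so the disc contains no other curve of that level.

Thus each component $\Omega$ of $\{s\le\sigma\}$ is a disc containing exactly one level curve $\partial^+\Omega$. The set $\Omega\cap\{y=1\}$ is either empty or an interval on whose interior $g<\sigma$. By (2), the *flux*
$$F(\Omega)=\int_{\partial^+\Omega}w^*\lambda=\int_{\partial^+\Omega}|\nabla s|$$
is positive. Since $\beta|_C=0$,
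$$e^{\kappa\sigma}F(\Omega)=\int_\Omega u^*\omega\le e^{\kappa t}\eta_t.\tag{6}$$

**Step 3: the flux estimate.** Fix a point $z_0$. For regular $\sigma>s(z_0)$, let $\Omega_\sigma$ be the component containing $z_0$, and let $F(\sigma)$ be its flux. We claim that, for regular $\sigma<\sigma'$,
$$F(\sigma)\le F(\sigma')+\int_\sigma^{\sigma'}\operatorname{osc}h_r\,dr.\tag{7}$$
Apply Stokes to $w^*d\lambda\ge0$ on $\Omega_{\sigma'}\cap\{s\ge\sigma\}$. Discarding the positive fluxes of the other components at level $\sigma$, and using (5), we get
$$F(\sigma)\le F(\sigma')-\int_BH(u)\,g'\,dx,\qquad B=\{x:(x,1)\in\Omega_{\sigma'},\ g(x)\ge\sigma\}.\tag{8}$$

Suppose first that $[\sigma,\sigma']$ contains no critical value of $g$. By Step 2, $B$ is empty or consists of exactly two intervals. On one of them $g$ decreases from $\sigma'$ to $\sigma$, and on the other it increases from $\sigma$ to $\sigma'$. Then (8) gives (7).

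In general, subdivide $[\sigma,\sigma']$ by regular values with mesh at most $\epsilon$, and add the inequalities (8). Let $N$ be the set of critical values of $g$ in $[\sigma,\sigma']$, a compact null set. Let $N_\epsilon$ be its closed $\epsilon$-neighbourhood in $[\sigma,\sigma']$. The subintervals meeting $N$ contribute at most
$$\max|H|\int_{g^{-1}(N_\epsilon)}|g'|\,dx .$$
The set $g^{-1}[\sigma,\sigma']$ is compact, and $\int_{g^{-1}(N)}|g'|\,dx=0$ by the area formula. So this error tends to zero with $\epsilon$, which proves (7).

Letting $\sigma'\uparrow t$ and using (6), we obtain
$$F(\sigma)\le\eta_t+E_t=T'.\tag{9}$$

**Step 4: depth.** Suppose $s(z_0)<-D$, where $z_0$ is arbitrary in case (A) and lies on $\{y=1\}$ in case (B). Choose a regular value $\sigma_0$ with $\max(s(z_0),-D-1)<\sigma_0<-D$.

For regular $\sigma\in(\sigma_0,0)$, let $\gamma_\sigma$ be the curve $w|_{\partial^+\Omega_\sigma}$, with parameter $\theta$ given by $d\theta=w^*\lambda$. It lies in $K'$; in the noncompact case, apply the defining property of $K'$ to large discs in the strip. Below $s=0$, the trace $C$ is the cylinder over $\Lambda$. So the disc $u(\Omega_\sigma)$ and (9) show that $\gamma_\sigma$ is admissible.

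By (2) and the coarea formula, $w^*d\lambda=|\dot\gamma_\sigma-R|^2\,d\theta\,d\sigma$ along these curves. For regular $\sigma'\in(\sigma_0,0)$, Lemma 1 and Stokes give
$$\delta(\sigma'-\sigma_0)\le\int_{\Omega_{\sigma'}\cap\{s\ge\sigma_0\}}w^*d\lambda\le F(\sigma')\le T'.$$
Letting $\sigma'\uparrow0$ contradicts $|\sigma_0|>D$.

So $s(x,1)\ge-D$ in both cases, and the projection of $u$ lies in a fixed compact subset of $X$. This subset is $[-D,1]\times K'$ in case (A) and $\{s\le1\}$ in case (B). The boundary of $u$ lies in a fixed compact subset of $\tilde X$, and the area of $u$ is bounded. The monotonicity lemma then bounds the distance from any point of the image to the boundary. This gives $Y$. ∎

## 4. Lifting truncated complexes

Fix a finite set $S\subset\mathbb R$, a number $\eta>0$ and an integer $r\ge0$. In this section, spaces are $\Bbbk$-vector spaces $V=\bigoplus_{\sigma\in S}V_\sigma$, possibly of infinite dimension.

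The component $V_\sigma\to V'_{\sigma'}$ of a linear map has *drop* $\sigma-\sigma'$. All maps between such spaces are assumed *filtered*, meaning that components of negative drop vanish. A filtered map has a filtered inverse if its drop-zero part is invertible. Write $\varphi\equiv\psi$ if all components of drop less than $\eta$ agree. This relation is compatible with composition.

A *truncated diagram* consists of spaces $V^0,\dots,V^k$ and maps $d:V^j\to V^j$ and $m_j:V^{j-1}\to V^j$, with
$$d^2\equiv0,\qquad dm_j\equiv m_jd .$$
Write $\varphi\simeq\psi$ if $\varphi-\psi\equiv dh+hd$ for some $h$. Two truncated diagrams are *equivalent* if there are maps $\varphi:V^j\to V'^j$ and $\psi:V'^j\to V^j$, commuting with the differentials up to $\equiv$, such that
$$\psi\varphi\simeq1,\qquad\varphi\psi\simeq1,\qquad m_j'\simeq\varphi m_j\psi.$$

A *lift* consists of maps $\tilde d\equiv d$ and $\tilde m_j\equiv m_j$ that satisfy $\tilde d^2=0$ and $\tilde d\tilde m_j=\tilde m_j\tilde d$ exactly. The diagram is *$[a,b]$-good* if there are a lift and linear maps $e:\Bbbk^r\to V^0$ and $p:V^k\to\Bbbk^r$ with
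$$\tilde de=0,\quad p\tilde d=0,\quad\operatorname{im}e\subset V^0_{\le b},\quad p(V^k_{<a})=0,\quad p\,\tilde m_k\cdots\tilde m_1e=\mathrm{id}.\tag{10}$$
Discarding the summands outside an interval containing $[a,b]$ is passage to a subquotient, and preserves goodness.

The next lemma is in the spirit of Lowen's crude lifting lemma [Lo].

**Lemma 3.** A truncated diagram equivalent to an $[a,b]$-good one is $[a,b]$-good.

*Proof.* We first split an arbitrary pair $(V,d)$ with $d^2\equiv0$. The drop-zero part $d_0$ satisfies $d_0^2=0$. Choose a graded decomposition $V=P\oplus A\oplus d_0A$, with $d_0P=0$ and $d_0$ injective on $A$. Then $(v,x,x')\mapsto v+x+dx'$ is a filtered isomorphism $P\oplus A\oplus A\to V$.

For $v\in P$, write accordingly $dv=d_Pv+\xi v+d\zeta v$. The map $d_P$ has no drop-zero part. The last component of $d^2\equiv0$ gives $\xi+\zeta d_P\equiv0$, so $d(1-\zeta)\equiv(1-\zeta)d_P$ on $P$.

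After a filtered change of coordinates we therefore have $V=P\oplus Q$ and $d\equiv d_P\oplus d_Q$. Here $Q=A\oplus A$, with $d_Q(x,x')=(0,x)$, is a genuine complex with a filtered contraction. If $d^2=0$ exactly, all these congruences are equalities.

Now let $V$ be good and let $V'$ be equivalent to it. Split each $(V^j,\tilde d)$ exactly, and each $(V'^j,d')$ up to $\equiv$. Let $\bar\varphi:P\to P'$ and $\bar\psi:P'\to P$ be the corresponding blocks of $\varphi$ and $\psi$. Since $Q$ and $Q'$ are contractible,
$$\varphi\simeq\bar\varphi\oplus0,\quad\psi\simeq\bar\psi\oplus0,\quad\bar\psi\bar\varphi\simeq1,\quad\bar\varphi\bar\psi\simeq1 .$$
The differentials on $P$ and $P'$ have no drop-zero parts, so the drop-zero parts of $\bar\varphi$ and $\bar\psi$ are mutually inverse. Hence $\bar\varphi$ is invertible and $\bar\psi\simeq\bar\varphi^{-1}$. Define
$$\tilde d'=\bar\varphi\,\tilde d_P\,\bar\varphi^{-1}\oplus d_{Q'},\qquad\tilde\varphi=\bar\varphi\oplus0,\qquad\tilde\psi=\bar\varphi^{-1}\oplus0.$$
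Then $\tilde d'\equiv d'$ and $\tilde d'^2=0$. The maps $\tilde\varphi,\tilde\psi$ are genuine filtered chain maps, mutually inverse on homology.

Since $m_j'\simeq\tilde\varphi\tilde m_j\tilde\psi$, there is $h_j$ with
$$m_j'\equiv\tilde m_j':=\tilde\varphi\tilde m_j\tilde\psi+\tilde d'h_j+h_j\tilde d' .$$
This defines a lift of $V'$. The maps $e'=\tilde\varphi e$ and $p'=p\tilde\psi$ satisfy (10), because its last identity can be checked on homology. ∎

## 5. Truncated Floer theory

Fix $\mathcal L_j$ and $\alpha_j$ as in (1), and an integer $r\le\operatorname{rank}\mu$. Let $Z_j$ be a smooth singular cycle in $\Lambda$, with coefficients in $\operatorname{Hom}(\mathcal L_{j-1},\mathcal L_j)$, that is Poincaré dual to $\alpha_j$.

### Generic isotopies

Call the isotopy *generic* if:

- for $0<t\le1$, every chord is nondegenerate or a generic birth–death point;
- all chords at time $1$ are nondegenerate;
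- for small $t>0$, all chords with $|\tau|\le T''$ are nondegenerate.

Every isotopy, reparametrized to be stationary near $t=0$, is a $C^\infty$-limit of generic ones. First make it begin as the 1-jet of $\chi(t)f$ in a standard neighbourhood of $\Lambda$, with $f$ Morse and $\chi(t)$ small and positive for small $t>0$. Then perturb it over $t>0$ in the fine $C^\infty$ topology. Locally, chords are the critical points of a one-parameter family of generating functions, so Thom transversality applies. In this section and the next, the isotopy is generic.

Fix $t_0\in[0,1]$. Only finitely many lengths occur at time $t_0$ in a neighbourhood of $\overline{I_{t_0}}$. Let $S$ be the set of those in $I_{t_0}$, and put $\eta=\eta_{t_0}$.

Let $t$ be close to $t_0$, and let $c$ be a chord at time $t$ with length near $\overline{I_{t_0}}$. Then $\tau(c)$ is close to a unique length $\bar\tau(c)$ occurring at time $t_0$. If $t\ne t_0$, then $c$ is nondegenerate. It continues smoothly as the time moves to $t_0$, and its length tends to $\bar\tau(c)$.

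Along such a family, differentiate $\Phi^{\tau(t)}(q(t))=i_t(\hat q(t))$ and apply $\lambda$. This gives $\dot\tau=h_t(\hat q)$. Hence
$$a_t-a_{t_0}\le\tau(c)-\bar\tau(c)\le b_t-b_{t_0}\qquad\text{for }t>t_0.\tag{11}$$

### Controlled solutions

Consider the problem
$$u_x+J_{x,y}u_y=0,\qquad u(x,0)=\iota_{\rho(x)}(\tau(x),q(x)),\qquad u(x,1)\in C,\tag{12}$$
where $(J_{x,y},\rho)$ is independent of $x$ near each end. We require convergence to chords $c_\pm$ as $x\to\pm\infty$, with $\bar\tau(c_\pm)\in S$.

The perturbation is *small* if $J_{x,y}-J$ and $\rho-t_0$ are uniformly $C^\infty$-small and $\int|\rho'|$ is small. Fix a relatively compact open neighbourhood $U$ of $Y$. A solution is *controlled* if:

- its image lies in $\overline U$;
- $s(x,1)\ge-D-1$;
- the range of $\tau$ has length at most $T''$.

These three conditions do not depend on $t_0$.

**Lemma 4.** Let $u_\nu$ be controlled solutions for perturbations tending to zero, with $\bar\tau(c_\pm)=\sigma_\pm$. After arbitrary translations in $x$, a subsequence converges in $C^\infty_{\rm loc}$ to a strip at level $t_0$ with $\sigma_-\le\tau\le\sigma_+$.

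*Proof.* Put
$$\mathcal A(x)=e^{\kappa\rho(x)}\tau(x)+\int_{\{x\}\times[0,1]}u^*\beta .$$
Along $y=0$ we have $\beta(u_x)=e^{\kappa\rho}(\tau'-H\rho')$. So Stokes gives
$$\mathcal A(x_2)-\mathcal A(x_1)=\int_{[x_1,x_2]\times[0,1]}u^*\omega+O\Big(\int|\rho'|\Big).$$
Thus the areas of the $u_\nu$ are bounded, and $e^{-\kappa t_0}\mathcal A_\nu$ stays within $o(1)$ of $[\sigma_-,\sigma_+]$.

The boundaries lie in compact parts of embedded exact Lagrangians, so no discs or spheres bubble off. A subsequence converges to a strip on which $\sigma_-\le e^{-\kappa t_0}\mathcal A\le\sigma_+$. At the ends of this strip, $e^{-\kappa t_0}\mathcal A$ tends to $\tau_\pm$. The claim follows because $\tau$ is monotone. ∎

Suppose $\sigma_+-\sigma_-<\eta$. Then Proposition 2 applies to every such limit. Since the translations were arbitrary, the following hold for all controlled solutions once the perturbation is small enough:

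- $\sigma_-\le\sigma_+$;
- $u$ stays as close as we like to $Y$, and $s(x,1)>-D-\frac12$;
- $\tau$ stays as close as we like to $[\sigma_-,\sigma_+]$.

So the three conditions defining control hold with a uniform margin, and controlled solutions form an open and closed subset of each moduli space. They break only into controlled solutions, at chords with $\bar\tau\in[\sigma_-,\sigma_+]$. Conversely, gluing controlled solutions of total drop less than $\eta$ gives controlled solutions. Standard exact Floer theory therefore applies to all controlled solutions of drop less than $\eta$.

### The diagram at time $t_0$

A *datum* consists of a time $t$ near $t_0$ at which the relevant chords are nondegenerate, a generic family $J_y$ near $J$, and generic small displacements of the $Z_j$. Use (12) with $\rho\equiv t$, and set
$$V^j_\sigma=\bigoplus_{\bar\tau(c)=\sigma}(\mathcal L_j)_{q(c)}\qquad(\sigma\in S),$$
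where $c$ runs over the chords at time $t$. Components from $c_+$ to $c_-$ of drop less than $\eta$ are defined as follows.

- The map $d$ counts rigid nonconstant controlled solutions modulo translation, weighted by parallel transport along $q$.
- The map $m_j$ counts isolated controlled solutions with $q(0)\in Z_j$, weighted by parallel transport and the coefficient of $Z_j$ at $q(0)$.

All other components are set to zero.

In characteristic other than two, we orient the moduli spaces using one spin structure on $\Lambda$, pulled back to both Lagrangians. Then $m_j$ commutes with $d$ up to the sign $(-1)^{\deg\alpha_j}$. We absorb these signs by replacing $d$ with $\pm d$ on each $V^j$.

The ends of the one-dimensional moduli spaces give $d^2\equiv0$ and $dm_j\equiv m_jd$. So we have a truncated diagram.

Two sufficiently small data are joined by a small perturbation in (12). Counting controlled solutions gives filtered continuation maps $\varphi$ and $\psi$. The usual homotopies of perturbations are again small, so $\psi\varphi\simeq1$ and $\varphi\psi\simeq1$. Moving the marked point along the boundary of a continuation strip, while moving $Z_j$ between its two positions, gives $m_j'\varphi\simeq\varphi m_j$.

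Hence the diagram is well defined up to equivalence. We call $t_0$ *good* if its diagram is $[a_{t_0},b_{t_0}]$-good. By Lemma 3, this does not depend on the datum.

## 6. Every time is good

**Lemma 5.** The time $0$ is good.

*Proof.* Here $S=\{0\}$, so $\equiv$ is equality. The diagram consists of the local Floer complexes of the clean intersection $\{0\}\times\Lambda$, with their cap operations. We compute it as in [Po].

All limits in Lemma 4 now have zero area, so they are constant. This remains true for any tame $J$, and for any small exact deformation of $\iota_0$ in place of $\iota_\rho$. By continuation, we may make these choices freely without changing the homology or the maps induced on it.

By the normal form for clean intersections [Po], near the intersection the pair is $(\Lambda\times\mathbb R,\ \Lambda\times i\mathbb R)$ in $T^*\Lambda\times\mathbb C$. Use a product almost complex structure, and perturb the first factor by a small Morse function.

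The $\mathbb C$-component of a local solution has zero area, so it is constant. By Floer's theorem [F2], the other component corresponds to the gradient line $q(x)$. So $(V^j,d)$ is the Morse complex with coefficients in $\mathcal L_j$, and $m_j$ counts gradient lines through $Z_j$. Up to sign, this is the Morse-theoretic cap product with $\alpha_j$.

Therefore $m_k\cdots m_1$ has rank at least $r$ on homology, and maps $e,p$ as in (10) exist. ∎

**Proposition 6.** Every $t\in[0,1]$ is good.

*Proof.* Fix $t_0$, and let $t\ne t_0$ be close to it. By finiteness and continuity, the relevant chords $c,c'$ at time $t$ satisfy
$$\begin{aligned}
\bar\tau(c)\in I_{t_0}&\ \Longrightarrow\ \tau(c)\in I_t,\\
\bar\tau(c)-\bar\tau(c')<\eta_{t_0}&\ \Longrightarrow\ \tau(c)-\tau(c')<\eta_t,\\
\bar\tau(c)>b_{t_0}&\ \Longrightarrow\ \tau(c)>b_t,\\
\bar\tau(c)<a_{t_0}&\ \Longrightarrow\ \tau(c)<a_t.
\end{aligned}\tag{13}$$
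If $t>t_0$, all four converses hold too, by (11). For example, $\bar\tau(c)-\bar\tau(c')\ge\eta_{t_0}$ implies
$$\tau(c)-\tau(c')\ge\eta_{t_0}-(E_t-E_{t_0})=\eta_t .$$

Choose a datum at time $t$ that is small enough for both $t$ and $t_0$. The two diagrams then count the same controlled solutions. The diagram of $t$ is graded by $\tau$, and that of $t_0$ by $\bar\tau$.

*If $t<t_0$ is good, then $t_0$ is good.* Take a lift and maps $e,p$ for $t$. They are also filtered with respect to $\bar\tau$, which is a nondecreasing function of $\tau$. Discard the summands with $\bar\tau\notin I_{t_0}$; none of these has $\tau\in[a_t,b_t]$. By the first two lines of (13), what remains is a lift of the diagram of $t_0$. By the last two lines, (10) holds for $[a_{t_0},b_{t_0}]$.

*If $t_0$ is good, then $t>t_0$ is good.* Now the implications in (13) are equivalences. The two diagrams have the same summands, the same prescribed components, and the same conditions on $e$ and $p$. It remains to check that a lift for $t_0$ is filtered with respect to $\tau$. A component that increases $\tau$ has $\bar\tau$-drop at most zero. It therefore equals the geometric count, which vanishes because area is nonnegative.

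Let $t_0$ be the supremum of those $t$ for which all of $[0,t]$ is good. By Lemma 5 and the first statement, $t_0$ is good. By the second, $t_0=1$. ∎

## 7. Proof of the Theorem

**Part 1.** Suppose $\mathcal C$ is finite. Take $k=\operatorname{cl}(\Lambda)$, data with $\mu\ne0$, and $r=1$. The cycles $Z_j$ have positive codimension, so we may choose them to avoid the points $q$ with $(\tau,q)\in\mathcal C$. Then
$$\iota_1\big([a,b]\times\textstyle\bigcup_jZ_j\big)\cap C=\emptyset.\tag{14}$$

Approximate the isotopy in $C^\infty$ by generic ones, with traces $C^\nu$ and constants $a^\nu,b^\nu,E^\nu$. We keep $T'$, $\kappa$, and $J$ on $\{s>0\}$ fixed. The map $\iota_1$ does not depend on $\nu$.

Fix $\nu$ and apply Proposition 6 at time $1$, using data with $t=1$. By (10), there are chords $c_0,\dots,c_k$ whose lengths satisfy
$$b^\nu\ge\tau_0\ge\tau_1\ge\dots\ge\tau_k\ge a^\nu ,$$
and such that each $\tilde m_j$ has a nonzero component from $c_{j-1}$ to $c_j$. There are finitely many choices for these chords. So we may assume they are the same along a sequence of data whose perturbations tend to zero.

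Suppose $\tau_{j-1}-\tau_j<T'-E^\nu$. Then this component is a geometric count, so there are controlled solutions passing through the displaced $Z_j$. By Lemma 4 they converge to a strip $u$ at level $1$ with $q(0)\in Z_j$ and $\tau_j\le\tau\le\tau_{j-1}$. Its area is at most $e^\kappa(\tau_{j-1}-\tau_j)$.

Choose $\epsilon>0$ with $E+2\epsilon<T$. By (14), for large $\nu$ there is a ball about $u(0,0)$, of radius independent of $\nu$, that stays away from $C^\nu$. We may assume it also stays away from the boundary of the embedded Lagrangian $\iota_1([a-\epsilon,b+\epsilon]\times\Lambda)$. The upper boundary of $u$ lies on $C^\nu$ and its ends approach $C^\nu$. So $u$ is nonconstant and proper over this ball. By (3) and the boundary monotonicity lemma, its area is at least some $\epsilon_0>0$ independent of $\nu$.

Thus in every case
$$\tau_{j-1}-\tau_j\ge\min\{T'-E^\nu,\ e^{-\kappa}\epsilon_0\}.$$
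The right side stays bounded away from zero as $\nu\to\infty$. Along a subsequence, $c_0,\dots,c_k$ therefore converge to elements of $\mathcal C$ with $k+1$ different lengths.

**Part 2 for $E<T$.** Take $k=0$, $\mathcal L_0=\mathcal L$ and $r=\dim H_*(\Lambda;\mathcal L)$. For each generic approximation, the identity $pe=\mathrm{id}$ factors through the summands with $a^\nu\le\tau\le b^\nu$. So there are at least $r/\operatorname{rank}\mathcal L$ chords with such lengths.

As $\nu\to\infty$, these chords stay in a compact set and accumulate only on $\mathcal C$. Taking $\mathcal L=\Bbbk$ shows that $\mathcal C\ne\emptyset$. Near a nondegenerate element of $\mathcal C$ there is exactly one mixed chord for large $\nu$. This gives the stated bound.

**Part 2 for $E=T$.** Let $t_*$ be the first time with $E_{t_*}=T$. For $t\ge t_*$ the function $h_t$ is constant on $\Lambda$, so $\Lambda_t$ moves by the Reeb flow. This shifts $a_t$, $b_t$ and all lengths by the same amount, and preserves nondegeneracy. So we may assume $t_*=1$. Now apply the previous case to the isotopy over $[0,t]$, let $t\uparrow1$, and repeat the limiting argument. ∎

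## 8. Proof of the Corollary

Consider the isotopy given by the 1-jets of $t\epsilon f$ in a standard neighbourhood of $\Lambda$. For small $\epsilon>0$ we have $E<T$, and $\mathcal C$ is in bijection with the critical points of $f$. It therefore suffices to show that $\operatorname{cl}(\Lambda)+1\ge\operatorname{Crit}(\Lambda)$ for some allowed field. By [Ta], $\operatorname{Crit}(\Lambda)\le n+1$ always, and $\operatorname{Crit}=3$ for connected sums of copies of $S^1\times S^2$.

Suppose there is a map $\Lambda\to K(\Gamma,1)$ under which some $\alpha\in H^n(\Gamma;\Bbbk)=\operatorname{Ext}^n_{\Bbbk\Gamma}(\Bbbk,\Bbbk)$ pulls back nontrivially. Cut a Yoneda extension representing $\alpha$ into short exact sequences. This writes $\pm\alpha$ as a product of $n$ classes in
$$\operatorname{Ext}^1_{\Bbbk\Gamma}(\mathcal L_{j-1},\mathcal L_j)=H^1(\Gamma;\operatorname{Hom}(\mathcal L_{j-1},\mathcal L_j)),\qquad\mathcal L_0=\mathcal L_n=\Bbbk .$$
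Hence $\operatorname{cl}(\Lambda)=n$. With $\Bbbk=\mathbb F_2$, this settles the aspherical case.

For spheres, surfaces, and connected sums of copies of $S^1\times S^2$, the ordinary cup-length over $\mathbb F_2$ suffices.

Any other closed orientable three-manifold has a degree one map to a prime summand that is aspherical or has a nontrivial finite fundamental group $\Gamma$. In the first case, use $\mathbb F_2$ in the argument above. In the second, use $\mathbb F_p$ for a prime $p$ dividing $|\Gamma|$, since the fundamental class of the summand generates $H_3(\Gamma;\mathbb Z)=\mathbb Z/|\Gamma|$. This field is allowed because orientable three-manifolds are spin. ∎
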